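\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Exact nodal sets in a conformal class]{A short proof that the first
nodal set can be prescribed in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Peralta-Salas and Steinerberger proved that, up to a $C^0$-small
deformation, every separating hypersurface $\Si$ of a closed Riemannian
manifold of dimension $d\geq3$ is the nodal set of the first nontrivial
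eigenfunction of a conformal metric with the same volume. We give a short
proof of this theorem, which also shows that no deformation is needed. We
write down an elliptic equation with an explicit solution vanishing exactly
on~$\Si$, and we turn it into an eigenvalue equation by a conformal change.
\end{abstract}
\maketitle

\section{Introduction}
\label{S.intro}

Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension
$d\geq3$. Given a metric $g$ on $M$, we list the eigenvalues of its Laplacian
with multiplicity as $0=\la_0<\la_1\leq\la_2\leq\cdots$ and choose orthonormal
eigenfunctions $u_k$, so that
\[
\De_g u_k=-\la_k u_k\,.
\]
We are interested in the possible shapes of the {\em nodal set}\/
$u_1^{-1}(0)$ when $g$ ranges over the conformal class of~$g_0$. All metrics
and hypersurfaces will be smooth. By a {\em separating hypersurface}\/ we mean
a connected, closed, embedded hypersurface whose complement is disconnected.

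If no constraint is placed on the metric, a good deal is known. On surfaces,
metrics with an eigenfunction vanishing on given curves were constructed by
Komendarczyk~\cite{Ko}, Lisi~\cite{Li} and Krauz~\cite{Kr}. For $d\geq3$,
Enciso and Peralta-Salas~\cite{EP} realized each separating hypersurface as the
nodal set of~$u_1$. Their construction ends by pulling the metric back with a
diffeomorphism, an operation that does not respect conformal classes.

The conformal problem was addressed by Enciso, Peralta-Salas and
Steinerberger~\cite[Theorem~1.1]{EPS}. For each separating hypersurface $\Si$
and each $\delta>0$, they found a metric conformal to $g_0$, of the same
volume, such that $\la_1$ is simple and $u_1^{-1}(0)=\Phi(\Si)$ for a
diffeomorphism $\Phi$ of~$M$ within $C^0$ distance $\delta$ of the identity.
Their proof follows the eigenfunction of a discontinuous metric through two
singular limits and then smooths the metric. It relies on anisotropic Sobolev
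estimates, on a Fourier analysis of harmonic functions in thin collars and on
Thom's isotopy theorem. Our purpose is to give a much simpler proof, in which
$\Phi$ turns out to be the identity.

\begin{theorem}\label{T.main}
Let $\Si$ be a separating hypersurface of $(M,g_0)$, with $d\geq3$. There
exists a metric $g$, conformal to $g_0$ and of the same volume, for which
$\la_1$ is simple and $u_1^{-1}(0)=\Si$. Moreover, $du_1$ vanishes nowhere
on~$\Si$.
\end{theorem}

The idea is to choose the function first and the metric afterwards, so that
the nodal set never has to be located. If $\rho$ is a suitable defining
function of $\Si$, then $\arctan(\rho/\ep)$ solves an explicit equation
\[
\Div(a\nabla v)+bv=0\,.
\]
For small $\ep$, the Poincar\'e inequality shows that the associated quadratic
form is positive on a subspace of codimension two. Next we find a positive
function $\vp$ such that the substitution $v=\vp u$ transforms this equation
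into $\De_gu=-u$ for a conformal metric~$g$. The substitution affects neither
the zero set nor the positivity of the form, and this forces $u$ to be the
first nontrivial eigenfunction. Besides the Poincar\'e inequality, we only use
the positivity of ground states, the maximum principle and standard linear
elliptic theory.

Several ingredients come from earlier work. Our coefficient $a$ is small
near~$\Si$, so it plays the role of the dumbbell metric of~\cite{EPS}, a
device that goes back to Cheeger~\cite{Ch}. The function $\vp$ solves an
equation of Yamabe type with the favorable sign, which we treat by sub- and
supersolutions exactly as Kazdan and Warner did~\cite{KW}. Daud\'e, Kamran and
Nicoleau~\cite{DKN} used an equation of this kind, in their work on the
Calder\'on problem, to trade a potential for a conformal factor at a fixed
frequency. The invariance of nodal sets and of the number of negative
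eigenvalues under such substitutions is familiar for conformally covariant
operators~\cite{CGJP}. What we add is the explicit equation above and the
observation that these tools settle the nodal problem.

The same argument handles disconnected hypersurfaces. Any regular zero set
can be realized, and at the lowest index that Courant's nodal domain theorem
allows.

\begin{theorem}\label{T.higher}
Let $d\geq3$ and let $f\in C^\infty(M)$ have $0$ as a regular value. Suppose
that $\Si:=f^{-1}(0)$ is nonempty and that $M\setminus\Si$ has $k+1$ connected
components. There exists a metric $g$, conformal to $g_0$ and of the same
volume, for which $\la_k$ is simple and $u_k^{-1}(0)=\Si$.
\end{theorem}

The hypothesis $d\geq3$ is what lets us absorb the coefficient $a$ in a
conformal factor, so the method says nothing about surfaces. We prove
Theorem~\ref{T.main} in Section~\ref{S.proof}, using two lemmas that are
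established in Sections~\ref{S.L1} and~\ref{S.L2}. Theorem~\ref{T.higher} is
derived in Section~\ref{S.higher}.

\section{Proof of the main theorem}
\label{S.proof}

The argument has four steps. Step~1 provides a defining function of $\Si$ that
is harmonic near $\Si$ with respect to a weight. In Step~2 we use it to write
down the explicit equation, in Step~3 we construct the metric, and in Step~4
we identify the first eigenfunction. Gradients, divergences, norms and
integrals refer to $g_0$ unless another metric is indicated.

\subsubsection*{Step 1: A defining function and a weight}

Since $\Si$ is connected, removing it from a tubular neighborhood leaves at
most two components, and each component of $M\setminus\Si$ contains one of
them. Hence $M\setminus\Si$ has exactly two components $M_\pm$, one on each
side of~$\Si$. Let $r$ be the signed distance to $\Si$, with $\pm r>0$
in~$M_\pm$. Fix $\eta>0$ so small that the normal exponential map identifies
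$\{|r|<3\eta\}$ with $(-3\eta,3\eta)\times\Si$, and set
\[
\Om:=\{|r|<\eta\}\,,\qquad K_\pm:=\{\pm r\geq\eta\}\,,\qquad
K:=K_+\cup K_-=M\setminus\Om\,.
\]
The sets $K_\pm$ are compact and have smooth boundary. They are connected
because $M_\pm$ retracts onto $K_\pm$ along the normal geodesics.

In $\{|r|<3\eta\}$ we have $\nabla r=\pd_r$, and the Riemannian measure is
$J\,dr\,dA$, where $dA$ is the area measure of $\Si$ and $J$ is smooth and
positive. Choose a smooth positive function $\si$ on $M$ that equals $1/J$
in~$\Om$. Let $\rho:=\theta(r)$, where $\theta$ is a smooth, odd,
nondecreasing function with $\theta(t)=t$ for $|t|\leq\eta$ and $\theta$
constant for $t\geq2\eta$. Then $\rho$ is smooth on $M$, its zero set is
$\Si$, and $\pm\rho\geq\eta$ on~$K_\pm$. The function
$F:=\Div(\si\nabla\rho)$ satisfies
\begin{equation}\label{F}
F=J^{-1}\pd_r(J\si)=0\qquad\text{in }\Om\,.
\end{equation}

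\subsubsection*{Step 2: An equation with an explicit solution}

For $0<\ep\leq\eta$, define
\[
v:=\arctan\frac\rho\ep\,,\qquad a:=(\ep^2+\rho^2)\,\si\,,\qquad
b:=-\frac{\ep F}{v}\,,
\]
with $b:=0$ on $\Si$. The function $v$ vanishes exactly on $\Si$ and changes
sign there. By~\eqref{F}, $b$ is zero in $\Om$, so it is smooth on~$M$. Since
$a\nabla v=\ep\si\nabla\rho$, we have $\Div(a\nabla v)=\ep F=-bv$. In terms of
the operator
\[
Lw:=-\Div(a\nabla w)-bw\,,
\]
this reads
\begin{equation}\label{Lv}
Lv=0\,.
\end{equation}
The only estimate that we need is the following one, which is proved in
Section~\ref{S.L1}.

\begin{lemma}\label{L.positive}
If $\ep$ is small enough, then $\int_M w\,Lw>0$ for every nonzero
$w\in C^\infty(M)$ such that $\int_{K_+}w=\int_{K_-}w=0$.
\end{lemma}

We fix one such $\ep$ for the rest of the proof.

\subsubsection*{Step 3: The conformal metric}

The next lemma, whose proof is in Section~\ref{S.L2}, depends only on the fact
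that the kernel of $L$ contains a function that changes sign.

\begin{lemma}\label{L.factor}
There is a smooth positive function $\vp$ on $M$ such that
\begin{equation}\label{Yamabe}
L\vp+a^{\frac d{d-2}}\,\vp^{\frac{d+2}{d-2}}=0\,.
\end{equation}
\end{lemma}

Set $c:=a\vp^2$ and $g:=c^{\frac2{d-2}}g_0$. The measure and the Laplacian of
this metric are
\[
dV_g=c^{\frac d{d-2}}\,dV_{g_0}\,,\qquad
\De_gw=c^{-\frac d{d-2}}\Div(c\nabla w)\,.
\]
Equation~\eqref{Yamabe} says that $\vp\,L\vp=-c^{\frac d{d-2}}$. By the
product rule, every smooth function $w$ therefore satisfies
\begin{equation}\label{conj}
\vp\,L(\vp w)=-\Div(c\nabla w)+(\vp\,L\vp)\,w
=-c^{\frac d{d-2}}\,(\De_gw+w)\,.
\end{equation}

\subsubsection*{Step 4: The first eigenfunction}

By~\eqref{Lv} and~\eqref{conj}, the function $u:=v/\vp$ solves $\De_gu=-u$.
Its zero set is $\Si$, and at the points of $\Si$ we have
$du=dr/(\ep\vp)\neq0$.

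We claim that $\la_2>1$. If not, the three-dimensional space spanned by the
eigenfunctions $u_0,u_1,u_2$ of $g$ contains a function $w\neq0$ that
satisfies the two linear conditions $\int_{K_\pm}\vp w=0$.
Lemma~\ref{L.positive} and~\eqref{conj} then give
\[
0<\int_M\vp w\,L(\vp w)=\int_M w\,(-\De_gw-w)\,dV_g
\leq(\la_2-1)\int_Mw^2\,dV_g\leq0\,,
\]
which is absurd. As $1$ is an eigenvalue and $\la_0=0$, we conclude that
$\la_1=1<\la_2$. Thus $\la_1$ is simple and $u_1$ is a multiple of~$u$.

Finally, we multiply $g$ by a constant so that it has the same volume
as~$g_0$. This rescales all the eigenvalues by a common factor and leaves the
eigenspaces unchanged, so Theorem~\ref{T.main} is proved.

\section{Proof of Lemma~\ref{L.positive}}
\label{S.L1}

On $K$ we have $|\rho|\geq\eta\geq\ep$, hence $|v|\geq\pi/4$. Therefore
\[
a\geq\eta^2\min\si\,,\qquad |b|\leq\frac{4\ep}\pi\max|F|\qquad\text{on }K\,.
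\]
The function $w$ has mean zero on each of the connected sets $K_\pm$, so the
Poincar\'e inequality gives $\int_Kw^2\leq C_0\int_K|\nabla w|^2$, with $C_0$
depending only on $K$ and~$g_0$. Since $b$ vanishes outside $K$,
\[
\int_Mbw^2\leq C\ep\int_Ka|\nabla w|^2\,,\qquad
C:=\frac{4C_0\max|F|}{\pi\eta^2\min\si}\,.
\]
The constant $C$ does not depend on $\ep$. If $C\ep\leq\frac12$, we obtain
\[
\int_Mw\,Lw=\int_M\big(a|\nabla w|^2-bw^2\big)\geq\frac12\int_Ma|\nabla w|^2\,.
\]
The last integral is positive, because a nonzero function with mean zero on
$K_+$ is not constant.

\section{Proof of Lemma~\ref{L.factor}}
\label{S.L2}

We follow~\cite{KW}. Write $p:=\frac d{d-2}$ and $q:=\frac{d+2}{d-2}>1$. The
lowest eigenvalue $\mu$ of the self-adjoint elliptic operator $L$ is simple
and has a smooth positive eigenfunction~$\psi$. Since $Lv=0$ and $v$ changes
sign, $\mu<0$. For any constant $s>0$,
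\[
L(s\psi)+a^p(s\psi)^q=s\psi\,\big[\mu+a^p(s\psi)^{q-1}\big]\,.
\]
This is negative on $M$ when $s$ is small and positive when $s$ is large.
Thus two multiples $0<\vp_-<\vp_+$ of $\psi$ are, respectively, a subsolution
and a supersolution of~\eqref{Yamabe}.

It is classical that a solution then exists between $\vp_-$ and $\vp_+$, and
we recall the argument. Take $\La>0$ so large that
\[
G(x,t):=(\La+b(x))\,t-a(x)^p\,t^q
\]
is increasing in $t\in[0,\max\vp_+]$ for all $x\in M$, and let
$Pw:=\La w-\Div(a\nabla w)$. Equation~\eqref{Yamabe} becomes
$P\vp=G(\cdot,\vp)$. The operator $P$ is invertible on $C^\infty(M)$, and
$P^{-1}$ preserves order by the maximum principle. Hence the map
$Tw:=P^{-1}G(\cdot,w)$ preserves order on the smooth functions lying between
$\vp_-$ and $\vp_+$, and it satisfies $T\vp_-\geq\vp_-$ and $T\vp_+\leq\vp_+$.
It follows that the iterates $T^n\vp_-$ increase pointwise to a function $\vp$
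with $\vp_-\leq\vp\leq\vp_+$. By dominated convergence, $P\vp=G(\cdot,\vp)$ in
the sense of distributions. The right-hand side is bounded, so
$\vp\in W^{2,m}(M)$ for all finite $m$, and in particular $\vp\in C^1(M)$.
Since $\vp\geq\vp_->0$ and $G$ is smooth for $t>0$, Schauder theory shows that
$\vp$ is smooth.

\section{Proof of Theorem~\ref{T.higher}}
\label{S.higher}

Put $r:=\operatorname{sign}(f)\,\dist(\cdot,\Si)$. Since $f$ changes sign
across $\Si$, this function is smooth near $\Si$, and we can define $\Om$,
$\si$, $\rho$, $v$ and $L$ as in Section~\ref{S.proof}. The set
$K=M\setminus\Om$ now has $k+1$ components, one inside each component of
$M\setminus\Si$. The proof of Lemma~\ref{L.positive} applies, unchanged, to
the functions that have mean zero on all of them. Steps~3 and~4, with $k+1$
linear conditions instead of two, then produce a conformal metric with
$\la_{k+1}>1$ and a solution of $\De_gu=-u$ whose zero set is~$\Si$.

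Let $j$ be the smallest index with $\la_j=1$, so that $j\leq k$. Courant's
theorem~\cite[Chapter~I]{Cha} states that the complement of the zero set of
any eigenfunction with eigenvalue $\la_j$ has at most $j+1$ components.
Applied to $u$, it gives $j\geq k$. Hence $\la_{k-1}<\la_k=1<\la_{k+1}$, and
the theorem follows after adjusting the volume by a constant factor.

\end{document}
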